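\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}

\title{Holomorphic Lagrangian branes satisfy Artin vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact complex manifold. A theorem of Xin Jin states that
the Nadler--Zaslow correspondence takes holomorphic Lagrangian branes in
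$T^*X$ to shifts of perverse sheaves. We give a short proof. The
Andreotti--Frankel index estimate bounds the degrees of the intersection
points of a holomorphic brane with the standard and costandard branes of
a strictly pseudoconvex domain. When the domain is a thin tube around a
torus in a stratum, these bounds give the support and cosupport conditions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a compact real analytic manifold $X$, constructible sheaves can be
described by exact Lagrangian branes in the cotangent bundle. Nadler and
Zaslow \cite{NZ} constructed a functor
\[
\mu_X:D^b_c(X)\longrightarrow DFuk(T^*X)
\]
to the derived infinitesimal Fukaya category, and Nadler \cite{Nadler}
showed that it is an equivalence.

Now let $X$ be complex. A brane is \emph{holomorphic} if its underlying
Lagrangian is a complex submanifold of $T^*X$. The grading of such a brane
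amounts to an integer on each connected component (Lemma \ref{grading}).
The purpose of this paper is to give a simpler proof of the following
result.

\begin{thm}[Jin \cite{Jin}]\label{main}
Let $X$ be a compact complex manifold of dimension $n$, let $L$ be a
holomorphic Lagrangian brane in $T^*X$ with constant grading $c$, and let
$\cF=\mu_X^{-1}(L)$. Then $\cF[n+c]$ is a perverse sheaf. Equivalently,
it corresponds to a single regular holonomic $\mathcal{D}_X$-module.
\end{thm}

Jin's proof, the only one known to us, tests perversity on microlocal
stalks. It constructs a new brane for each generic covector. It shows that
this brane represents the microlocal stalk, by means of energy estimates,
Morse trees and homological perturbation for $A_\infty$-modules. It then
intersects this brane with small dilations of $L$. The later perverse
$t$-structures of C\^ot\'e--Kuo--Nadler--Shende \cite{CKNS}, on more
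general complex symplectic manifolds, are also defined through microlocal
stalks.

We test perversity on sections over open sets. These are what the
correspondence computes by its construction, so none of the three steps
above is needed. The argument has a symplectic half and a sheaf-theoretic
half.

\subsection{A bound on Floer degrees}
The cohomology of $\cF$ on an open set $U$ is the Floer cohomology
$HF^*(\Gamma_{d\varphi},L)$, where $\varphi$ is a suitable exhaustion
function on $U$. If $U$ is strictly pseudoconvex, we can take $\varphi$
strictly plurisubharmonic. Where $L$ is a graph $\Gamma_{d\Re h}$ with $h$
holomorphic, the degree of an intersection point is $c$ plus the Morse
index of $\varphi-\Re h$. This index is at most $n$, as observed by
Andreotti and Frankel \cite{AF}. The same bound holds where $L$ is not a
graph, because graphs are dense among complex Lagrangian planes. The
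Verdier dual of $\cF$ is treated in the same way.

\subsection{Artin vanishing}
It follows that $\cF[n+c]$ and its dual have no cohomology in positive
degrees on $U$. For a perverse sheaf this would be an instance of Artin
vanishing; see \cite[\S4.1]{BBD} and \cite[\S10.3]{KS}. We use the
converse. A stratum of complex dimension $d$ contains small real $d$-tori
with strictly pseudoconvex neighborhoods, and taking cohomology over such a
torus raises the top degree of the stalk by exactly $d$. This converse is
elementary and presumably known to experts.

\subsection{Organization}
Section \ref{perverse} proves the converse to Artin vanishing. Section
\ref{NZ} states what we use from \cite{NZ,Nadler}, all of which concerns
real manifolds. Section \ref{holomorphic} proves the degree bound and the
theorem. Two preliminary facts in that section, Lemmas \ref{infinity} and
\ref{grading}, already occur in \cite[\S5]{Jin}. We prove both, and we
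follow Jin in using the closure theorem of Peterzil--Starchenko for the
first and a pairing of eigenvalues for the second. Appendix \ref{branes}
fixes the conventions on branes and gradings.

\section{Perverse sheaves and test domains}\label{perverse}

Throughout, $X$ is a compact complex manifold of dimension $n$. Sheaves are
bounded complexes of sheaves of $\C$-vector spaces, functors are derived,
and $\D$ is Verdier duality.

Let $\cS$ be a complex analytic Whitney stratification of $X$. By Whitney's
condition (a), the union $\Lambda_\cS\subset T^*X$ of the conormal bundles
of the strata is closed. The category $D^b_\cS(X)$ of $\cS$-constructible
sheaves is preserved by $\D$. A sheaf $\cG\in D^b_\cS(X)$ satisfies the
\emph{support condition} if
\[
\cH^q(\cG)|_S=0\quad\text{for all }S\in\cS\text{ and all }q>-\dim_\C S.
\]
It is \emph{perverse} if both $\cG$ and $\D\cG$ satisfy this condition.

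\begin{definition}
A \emph{test domain} for $\cS$ is a set $U=\{\rho<\epsilon\}$, where
\begin{enumerate}
\item $\rho$ is a real analytic, strictly plurisubharmonic function on an
open subset of a holomorphic coordinate chart;
\item $\{\rho\le\epsilon\}$ is compact;
\item $d\rho_x\notin\Lambda_\cS$ whenever $\rho(x)=\epsilon$.
\end{enumerate}
\end{definition}

Condition (3) says that $\epsilon$ is a regular value of $\rho$ on every
stratum. By Sard's theorem it holds for almost every $\epsilon$.

\begin{prop}\label{torus}
Let $\cG\in D^b_\cS(X)$. If $H^k(U,\cG)=0$ for all $k>0$ and all test
domains $U$, then $\cG$ satisfies the support condition.
\end{prop}

\begin{proof}
Let $x$ be a point of a stratum $S$ of dimension $d$, with $\cG_x\neq0$.
Choose a coordinate polydisc $\Delta=\{|z_1|<2,\dots,|z_n|<2\}$ centered at
$x$ such that $S\cap\Delta=\{z_{d+1}=\dots=z_n=0\}$. On
$\Delta\cap\{z_1\cdots z_d\neq0\}$ put
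\[
\rho=\sum_{j\le d}(\log|z_j|)^2+\sum_{j>d}|z_j|^2.
\]
The Levi form of $\rho$ is diagonal with entries $1/(2|z_j|^2)$ and $1$, so
$\rho$ is strictly plurisubharmonic. Its zero set is a real $d$-torus
$T\subset S\cap\Delta$. For $0<\epsilon<(\log2)^2$, the sets
$\{\rho\le\epsilon\}$ are compact and form a neighborhood basis of $T$. For
almost all these $\epsilon$, the set $\{\rho<\epsilon\}$ is a test domain.
Hence
\[
H^k(T,\cG|_T)=\varinjlim_{\epsilon\to0}H^k(\{\rho<\epsilon\},\cG)=0
\quad\text{for }k>0.
\]
The cohomology sheaves of $\cG$ are constant on the polydisc $S\cap\Delta$,
and therefore on $T$. Let $q$ be the largest integer with
$\cH^q(\cG)_x\neq0$. The top corner of the hypercohomology spectral
sequence gives
\[
H^{d+q}(T,\cG|_T)=H^d(T,\C)\otimes\cH^q(\cG)_x\neq0.
\]
Thus $q\le-d$.
\end{proof}

\section{The Nadler--Zaslow correspondence}\label{NZ}

We write $L^\infty$ for the boundary at infinity of a brane $L$, and
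$HF^k(L_0,L_1)$ for $\Hom_{DFuk(T^*X)}(L_0,L_1[k])$.

Let $j:U\hookrightarrow X$ be a subanalytic open set. A \emph{defining
function} for $X-U$ is a subanalytic function $m:X\to\R_{\ge0}$ with zero
set $X-U$, of class $C^r$ for a fixed large $r$. The graphs
$\Gamma_{d\log m}$ and $\Gamma_{-d\log m}$ over $U$ are the \emph{standard}
and \emph{costandard} Lagrangians. We give both the canonical brane
structure of a graph and the trivial local system of rank one.

\begin{thm}[\cite{NZ,Nadler}]\label{correspondence}
The functor $\mu_X$ is an equivalence of triangulated categories. Let $L$
be a brane and $\cF=\mu_X^{-1}(L)$. For all $U$ and $m$ as above:
\begin{enumerate}
\item[(a)] $\mu_X(j_*\C_U)\cong\Gamma_{d\log m}$;
\item[(b)] $H^k(U,\cF)\cong HF^k(\Gamma_{-d\log m},L)$;
\item[(c)] if $\cS$ is a Whitney stratification with
$L^\infty\subset\Lambda_\cS^\infty$, then $\cF$ is $\cS$-constructible.
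\end{enumerate}
\end{thm}

Part (a) is how $\mu_X$ is defined on objects in \cite[\S1.2]{NZ}. Part (b)
is how its inverse is defined in \cite{Nadler}, and (c) is established as
part of that construction; both are stated in \cite[\S1.2]{Nadler}. The
brane in (b) is written there as $L_{U!}\otimes or_X[-\dim_\R X]$.

\section{Floer degrees of holomorphic branes}\label{holomorphic}

We identify the holomorphic cotangent bundle with $T^*X$ by taking real
parts of covectors. Let $\theta=\sum\xi_j\,dz_j$ be the holomorphic
Liouville form. A complex subspace of a tangent space of $T^*X$ is
Lagrangian for $\Re\,d\theta$ if and only if it is Lagrangian for $d\theta$.

\subsection{The boundary at infinity}
Recall from Appendix \ref{branes} that branes belong to a fixed
analytic-geometric category $\cC$. We use the following closure theorem
\cite[Theorem 4.4]{PS}: \emph{if $D$ is a complex analytic subset of a
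complex manifold $M$, and $A$ is a closed complex analytic subset of $M-D$
which is a $\cC$-set in $M$, then the closure of $A$ in $M$ is complex
analytic.}

\begin{lemma}\label{infinity}
For every holomorphic brane $L$, there is a complex analytic Whitney
stratification $\cS$ of $X$ with $L^\infty\subset\Lambda_\cS^\infty$.
\end{lemma}

\begin{proof}
Let $\pi:M=\mathbb{P}(T^*X\oplus\C)\to X$ be the complex projective
completion of $T^*X$. Points of the divisor at infinity
$D=\mathbb{P}(T^*X)$ are complex lines of covectors. Sending a real ray in
$T^*X\oplus\R$ to the complex line it spans is a proper real analytic map
to $M$. Hence $L$ is a $\cC$-set in $M$, and its closure $\widehat L$ in
$M$ is complex analytic. The same map takes $L^\infty$ into
$\widehat L\cap D$. So it suffices to find $\cS$ such that every line in
$\widehat L\cap D$ is contained in $\Lambda_\cS$.

Let $\nu:\widetilde L\to\widehat L$ be the normalization. The hypersurface
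$\nu^{-1}(D)$ has finitely many irreducible components $E$, and each image
$Y=\pi\nu(E)$ is analytic by Remmert's proper mapping theorem. Choose $\cS$
so that each $Y$ is a union of strata \cite{Whitney}.

Let $e$ be a general point of some $E$. Near $\nu(e)$ use homogeneous fiber
coordinates $[u_1:\dots:u_n:t]$ with one $u_j$ equal to $1$. Then
$D=\{t=0\}$ and $\theta=t^{-1}\sum u_j\,dz_j$. A normal space is smooth in
codimension one, so near $e$ there is a coordinate $s$ on $\widetilde L$
with $E=\{s=0\}$ and $\nu^*t=s^k$, $k\ge1$. Put
$\alpha=\nu^*\sum u_j\,dz_j$. Since $L$ is Lagrangian, $s^{-k}\alpha$ is
closed, that is,
\[
s\,d\alpha=k\,ds\wedge\alpha.
\]
At $s=0$ this shows that $\alpha$ vanishes on $T_eE$. Equivalently, the
line $\nu(e)$ annihilates $d(\pi\nu)(T_eE)$. As $e$ is general, $\pi\nu(e)$
lies in a stratum which is open in $Y$, and $d(\pi\nu)(T_eE)$ is the whole
tangent space of that stratum. Thus $\nu(e)\subset\Lambda_\cS$ for general
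$e\in E$. Since $\Lambda_\cS$ is closed, this holds for all $e\in E$.
\end{proof}

\subsection{Gradings and the index estimate}
Call a Lagrangian plane \emph{graphical} if it is transverse to the
cotangent fiber. In a chart, such a plane is determined by a real quadratic
form $Q$: it is the tangent plane $\ell_Q$ to a graph $\Gamma_{df}$ at a
point where $f$ has Hessian $Q$. Graphical planes have a canonical grading,
recalled in Appendix \ref{branes}.

In a holomorphic chart, $\ell_Q$ is complex exactly when $Q$ is the real
part of a complex quadratic form. In that case
\begin{equation}\label{harmonic}
Q(iv)=-Q(v).
\end{equation}
The complex Lagrangian planes at a point of $T^*X$ form a connected complex
manifold, in which the non-graphical ones form a proper analytic subset.
Hence the graphical ones are dense.

\begin{lemma}\label{grading}
The canonical grading of graphical complex Lagrangian planes extends
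uniquely to a continuous grading of all complex Lagrangian planes.
\end{lemma}

\begin{proof}
Uniqueness follows from density, so existence is a local question on $X$.
We may therefore use a metric which is Euclidean in a small holomorphic
chart. By \eqref{harmonic}, the eigenvalues of $Q$ are symmetric about $0$
when $\ell_Q$ is complex. So by \eqref{arctan}, the canonical grading of
$\ell_Q$ is $0$. By density, every complex Lagrangian plane over the chart
has phase $1$, and the constant $0$ is the required extension.
\end{proof}

Any other grading of a complex Lagrangian plane is obtained by adding an
integer $c$ to this one, and we then say that the plane \emph{has grading
$c$}. On a holomorphic brane, $c$ is locally constant. This is the meaning
of the grading in Theorem \ref{main}, and it agrees with that of
\cite{Jin}.

\begin{lemma}\label{index}
In a holomorphic chart, let $H$ be the real Hessian at a point of a
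strictly plurisubharmonic function. Give $\ell_H$ and $\ell_{-H}$ their
canonical gradings, and let $\ell$ be a complex Lagrangian plane with
grading $c$. Then
\[
\deg(\ell_H,\ell)\le n+c,\qquad \deg(\ell,\ell_{-H})\le n-c,
\]
whenever the pair in question is transverse.
\end{lemma}

\begin{proof}
The degree is locally constant on transverse graded pairs. By density and
Lemma \ref{grading}, we may thus assume that $\ell=\ell_Q$. By
\eqref{degree}, the two degrees are then $\ind(H-Q)+c$ and $\ind(H+Q)-c$.
Put $B=H\pm Q$. By \eqref{harmonic} and strict plurisubharmonicity,
\[
B(v)+B(iv)=H(v)+H(iv)>0\quad\text{for }v\neq0.
\]
So a real subspace $V\subset\C^n$ on which $B$ is negative definite
satisfies $V\cap iV=0$. Hence $\dim_\R V\le n$, that is, $\ind B\le n$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\cS$ as in Lemma \ref{infinity}, and put $\cP=\cF[n+c]$. By Theorem
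\ref{correspondence}(c), $\cP$ is $\cS$-constructible, and hence so is
$\D\cP$. By Proposition \ref{torus}, it suffices to show that
\begin{equation}\label{artin}
H^k(U,\cP)=0=H^k(U,\D\cP)\quad\text{for }k>0
\end{equation}
on every test domain $j:U=\{\rho<\epsilon\}\hookrightarrow X$.

Fix an integer $N>r$. For a real linear function $a$ of the coordinates,
define functions on $U$ by
\[
\varphi_0=-N\log(\epsilon-\rho),\qquad \varphi=\varphi_0+a.
\]
The function $\varphi$ is strictly plurisubharmonic, since
$y\mapsto-N\log(\epsilon-y)$ is convex with positive derivative. The
function $m=e^{-\varphi}=(\epsilon-\rho)^Ne^{-a}$, extended by zero, is a
defining function for $X-U$. The dualizing complex of $U$ is $\C_U[2n]$, so
parts (b) and (a) of Theorem \ref{correspondence} give
\begin{align}
H^k(U,\cP)&\cong HF^{k+n+c}(\Gamma_{d\varphi},L),\label{first}\\
H^k(U,\D\cP)\cong\Hom(\cP,j_*\C_U[2n+k])
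&\cong HF^{k+n-c}(L,\Gamma_{-d\varphi}).\label{second}
\end{align}

Since $d\varphi=N\,d\rho/(\epsilon-\rho)+da$, the boundary at infinity of
$\Gamma_{\pm d\varphi}$ consists of the rays through $\pm d\rho_x$ with
$\rho(x)=\epsilon$. By condition (3) on test domains, it misses
$\Lambda_\cS^\infty$, and hence $L^\infty$. Moreover, $\Gamma_{\pm d\varphi}$
is transverse to $L$ exactly when $da$ is a regular value of the map
\[
L\cap T^*U\longrightarrow(\R^{2n})^*,\qquad
(x,\xi)\longmapsto\pm\xi-(d\varphi_0)_x.
\]
By Sard's theorem, we can choose $a$ so that this holds for both signs.

The Floer complexes in \eqref{first} and \eqref{second} are now generated
by the intersection points, as in \eqref{complex}. By Lemma \ref{index},
the first is zero in degrees above $n+c$, and the second is zero in degrees
above $n-c$. This proves \eqref{artin}, so $\cP$ is perverse. The statement
about $\mathcal{D}_X$-modules is equivalent to this by the Riemann--Hilbert
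correspondence.
\end{proof}

\begin{remark}
The grading of a connected holomorphic brane is automatically constant. For
disconnected branes, constancy is also assumed in \cite[\S5]{Jin}, and it
cannot be dropped. Two cotangent fibers with different gradings correspond
to a sum of skyscraper sheaves in different degrees, and no shift of this
sum is perverse.
\end{remark}

\appendix

\section{Branes and gradings}\label{branes}

This appendix recalls standard definitions; see \cite[\S5]{NZ} and
\cite{Seidel}. The complex structure of $X$ plays no role here.

\subsection{Branes}
Fix an analytic-geometric category $\cC$ in the sense of \cite{vdDM}, for
example the subanalytic one. Subanalytic sets are $\cC$-sets, and
$\cC$-sets are preserved by Boolean operations and by images under proper
real analytic maps. Embed $T^*X$, by $\xi\mapsto\R_{>0}\cdot(\xi,1)$, in
the bundle of rays in $T^*X\oplus\R$. For $A\subset T^*X$, let
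$\overline A$ be its closure there, and put $A^\infty=\overline A-T^*X$.

A \emph{brane} is a properly embedded exact Lagrangian $L\subset T^*X$ such
that $\overline L$ is a $\cC$-set. It is equipped with a grading, a
relative pin structure, a local system $\mathcal{E}$ of finite rank, and a
tame perturbation.

\subsection{Gradings}
A Riemannian metric on $X$ assigns a (squared) \emph{phase} in $S^1$ to
each Lagrangian plane tangent to $T^*X$. A \emph{grading} of the plane is a
real number $\gamma$ such that $e^{2\pi i\gamma}$ is its phase. A grading
of a Lagrangian is a continuous grading of its tangent planes. Two
transverse graded planes at the same point have an integer \emph{degree}
$\deg(\ell_0,\ell_1)$, which is locally constant in the pair.

Fiberwise dilation contracts the graphical planes onto the tangent planes
of the zero section. The grading $0$ of the zero section therefore extends
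continuously to a \emph{canonical grading} of all graphical planes. Since
metrics form a convex set, the graded planes for different metrics are
canonically identified. This identification preserves degrees and canonical
gradings.

Over a chart in which the metric is Euclidean, the phase of $\ell_Q$ is
that of $\det(I\pm iQ)^2$, where the sign is a convention that does not
matter here. So the canonical grading of $\ell_Q$ is
\begin{equation}\label{arctan}
\pm\frac1\pi\sum_j\arctan\lambda_j,
\end{equation}
where the $\lambda_j$ are the eigenvalues of $Q$.

For graphs, the degree is a Morse index. If $\ell_{Q_0}$ and $\ell_{Q_1}$
are transverse, and their gradings exceed the canonical ones by $c_0$ and
$c_1$, then
\begin{equation}\label{degree}
\deg(\ell_{Q_0},\ell_{Q_1})=\ind(Q_0-Q_1)+c_1-c_0,
\end{equation}
where $\ind$ is the number of negative eigenvalues. As a check on the sign,
take a ball $U$: the maximum of $\log m$ then has degree $0$, and
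represents the generator of $\Hom(\C_X,j_*\C_U)$.

\subsection{Floer complexes}
Suppose that the branes $L_0$ and $L_1$ are transverse and that
$L_0^\infty\cap L_1^\infty=\emptyset$. Then $L_0\cap L_1$ is finite, and
$HF^*(L_0,L_1)$ is the cohomology of a differential on
\begin{equation}\label{complex}
\bigoplus_{p\in L_0\cap L_1}
\Hom(\mathcal{E}_0|_p,\mathcal{E}_1|_p)\,[-\deg(T_pL_0,T_pL_1)].
\end{equation}
The general definition first applies small Hamiltonian and tame
perturbations. These are $C^1$-small on compact sets and keep each $L_i$ in
any prescribed neighborhood of $\overline{L_i}$. Under our hypotheses, they
therefore neither create nor destroy intersection points, and they do not
change degrees.

\end{document}
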